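\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Necessary conditions for blow-up of solutions to the Navier-Stokes equations in terms of a single direction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.6cm}
\noindent{\bf Abstract }
The $L_3$-norm of the velocity is known to tend to infinity at a blow-up time. We prove statements of this kind that involve only one spatial direction. Near every singular point, the $L_1$-norm of each directional derivative of the pressure tends to infinity. So does the sum of a critical Lorentz norm of any one velocity component and the $L_1$-norm of its time derivative. These are full limits, they are uniform in the direction, and nothing is assumed about the blow-up rate.

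\vspace{0.4cm}
\noindent{\bf Mathematical subject classification}: 35Q30, 35B44, 76D05.

\section{Motivation}

We study the Cauchy problem
\begin{equation}\label{m1}
\pa_tv+v\cdot\na v-\Delta v=-\na q,\qquad \dv v=0,\qquad v|_{t=0}=a,
\end{equation}
in $\R^3$, where $a$ is smooth, compactly supported and divergence free, and $q=(-\Delta)^{-1}\dv\dv(v\otimes v)$. Let $v$ be a weak Leray-Hopf solution and let $T<\infty$ be its first blow-up time. Then $v$ is smooth for $t<T$, it is weakly continuous in $L_2$ on $[0,T]$, and $\|v(\cdot,t)\|_2\le\|a\|_2$. There is at least one singular point $(x_0,T)$, that is, a point such that $v$ is unbounded in $B(x_0,r)\times]T-r^2,T[$ for every small $r$.

Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved that $\|v(\cdot,t)\|_3$ is unbounded as $t\to T$. Seregin showed that
\begin{equation}\label{m2}
\lim_{t\to T-0}\|v(\cdot,t)\|_3=+\infty,
\end{equation}
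first for blow-ups of type I \cite{S1} and then in general \cite{S2}. This was extended to critical Besov spaces in \cite{A} and localized in \cite{AB}. In other words, a critical bound on the whole velocity at one sequence of times prevents blow-up.

Another line of work asks how much of the solution has to be controlled. There are regularity criteria in terms of one velocity component \cite{CT,CZ,CW,WWZ}, one derivative of the pressure \cite{CT}, and one derivative of the velocity, see \cite{CCZ} and the references there. Lower bounds for the critical norm of one component at a blow-up time are discussed in \cite{CGZ}. All these results need information on a whole time interval. We are not aware of an analogue of (\ref{m2}) that involves a single direction, and our aim is to prove one.

Fix $x_0\in\R^3$ and $\delta>0$. For a unit vector $e$, write $v_e=v\cdot e$ and $\pa_e=e\cdot\na$, and put
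\begin{align*}
N_1(t,e)&=\|\pa_eq(\cdot,t)\|_1,\\
N_2(t,e)&=\|v_e(\cdot,t)\|_{L^{3,1}}+\|\pa_tv_e(\cdot,t)\|_1,\\
N_3(t,e)&=\|v_e(\cdot,t)\|_{L^{3,2}}+\|(\pa_t-\Delta)v_e(\cdot,t)\|_1.
\end{align*}
All norms here are taken over $B(x_0,\delta)$, and $L^{3,s}$ is the Lorentz space. Each of the norms is invariant under the Navier-Stokes scaling.

\begin{theorem}\label{mt}
Let $(x_0,T)$ be a singular point and let $\delta>0$. Then, for $i=1,2,3$,
\begin{equation}\label{m3}
\lim_{t\to T-0}\ \inf_{|e|=1}N_i(t,e)=+\infty.
\end{equation}
\end{theorem}

For example, there is no blow-up if $\pa_3q(\cdot,t_k)$ is bounded in $L_1(\R^3)$ for some sequence $t_k\to T$. In particular, this gives the endpoint criterion $\pa_3q\in L_\infty(0,T;L_1)$. Since $\dot H^{1/2}\subset L^{3,2}$, there is also no blow-up if $v_3(\cdot,t_k)$ is bounded in $\dot H^{1/2}$ and $(\pa_t-\Delta)v_3(\cdot,t_k)$ is bounded in $L_1$.

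The proof has three steps. First, we test the pressure equation with a convex function whose Laplacian is the derivative, along $e$, of a bounded function. This shows that each $N_i(t,e)$ controls the scaled energy of the whole velocity at the same instant. The use of convex test functions in the pressure equation goes back to Seregin and \v Sver\'ak \cite{SS}, who worked with $|x|$.

Second, assuming that (\ref{m3}) fails, we rescale as in \cite{S1,S2}. We obtain a nontrivial solution in $\R^3\times]-1,0[$ that vanishes at the final time.

The third step is the main difficulty. In \cite{S1,S2}, the limit solution starts from data in $L_3$. It therefore decays at spatial infinity, and backward uniqueness applies. Our data need not decay: a straight jet creates no pressure, and its energy may be spread along an entire line. We keep track of the weak limit of $v\otimes v$ at the initial time and translate it to infinity repeatedly. Each translation makes it more rigid, and after four translations it is zero. We then apply backward uniqueness four times in the reverse order. The monotonicity formula and the iterated limits used here are modeled on the theory of stationary varifolds and on Federer's dimension reduction, see \cite{Si}.

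Two larger questions are not settled here. We do not exclude blow-ups of type I. Nor do we show that $\|v_e(\cdot,t)\|_3$ alone is unbounded, since our argument needs the time derivative in $N_2$ and $N_3$.

\section{Some auxiliary statements}

We write $B(y,R)$ for an open ball, $B(R)=B(0,R)$, and $[p]_{y,R}$ for the spatial mean of $p$ over $B(y,R)$. For $z_0=(x_0,t_0)$, let $Q(z_0,R)=B(x_0,R)\times]t_0-R^2,t_0[$. Absolute constants are denoted by $c$.

We use the following known facts. Suitable weak solutions are understood as in \cite{Li,ESS}.

\medskip\noindent
(F1) \cite[Lemma 2.2]{ESS}. There is $\varepsilon_0>0$ with the following property. If a suitable weak solution satisfies $R^{-2}\int_{Q(z_0,R)}(|u|^3+|p|^{3/2})<\varepsilon_0$, then each $\na^ju$ is continuous in $\overline{Q(z_0,R/2)}$ and is bounded there by $c_jR^{-1-j}$. Any function of time may be subtracted from $p$.

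\medskip\noindent
(F2) \cite{CKN,Se}. The singular set of a suitable weak solution has zero one-dimensional parabolic Hausdorff measure. Hence almost every time slice is free of singular points. Near a regular point, all spatial derivatives of $u$ are bounded.

\medskip\noindent
(F3) \cite[Theorems 5.1 and 4.1]{ESS}. Let a vector field $w$ be bounded together with $\pa_tw$, $\na w$ and $\na^2w$, and let
$$|\pa_tw+\Delta w|\le C(|w|+|\na w|)\quad\mbox{in }\ \Omega\times]0,\tau[.$$
If $\Omega$ is a half-space and $w(\cdot,0)=0$, then $w\equiv0$. If $\Omega=B(R)$ and $|w(x,t)|\le C_j(|x|+\sqrt t)^j$ for all $j$, then $w(\cdot,0)=0$ in $B(R)$.

\medskip
We also need two standard inequalities. The first is
\begin{equation}\label{a1}
\int_{B(R)}|u|^3\le c\Big(\int_{B(R)}|u|^2\Big)^{\frac34}\Big(\int_{B(R)}|\na u|^2\Big)^{\frac34}+cR^{-\frac32}\Big(\int_{B(R)}|u|^2\Big)^{\frac32}.
\end{equation}
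The second holds whenever $-\Delta p=\dv\dv(u\otimes u)$ in $B(y,KR)$ and $K\ge2$:
\begin{equation}\label{a2}
\int_{B(y,R)}|p-[p]_{y,R}|^{\frac32}\le c\int_{B(y,KR)}|u|^3+cK^{-\frac92}\int_{B(y,KR)}|p-[p]_{y,KR}|^{\frac32}.
\end{equation}
It follows by splitting $p$ into a Calder\'on-Zygmund part and a harmonic part.

\begin{lemma}\label{al1}
Given $M>0$ and $0<\tau<1$, there are $\varepsilon,C>0$ with the following property. Let $(u,p)$ be a suitable weak solution in $B(y,1)\times]-1,0[$ such that
$$\int_{-1}^0\!\int_{B(y,1)}|p-[p]_{y,1}|^{\frac32}\le M,\qquad \int_{-1}^0\!\int_{B(y,1)}|u|^3\le\varepsilon.$$
Then $\na^ju$, $j\le3$, are continuous and bounded by $C$ in $B(y,1/2)\times]-1+\tau,0]$.
\end{lemma}
\textsc{Proof} Take $z_0=(x_0,t_0)$ in the latter set and $R\le\min\{1/4,\sqrt\tau\}$. By (\ref{a2}) with $K=1/(2R)$,
$$\frac1{R^2}\int_{Q(z_0,R)}\big(|u|^3+|p-[p]_{x_0,R}|^{\frac32}\big)\le c\varepsilon R^{-2}+cMR^{\frac52}.$$
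Choose first $R$ and then $\varepsilon$ so that (F1) applies. \hfill$\Box$

\medskip
The next estimate is of a familiar type, see \cite{LR,BKT}. We prove it in the form we need.

\begin{lemma}\label{al2}
Let $u$ be a smooth solution with bounded energy in $\R^3\times[-1,0[$, and let $p=(-\Delta)^{-1}\dv\dv(u\otimes u)$. Suppose that, for some $y$ and some $M_0\ge1$,
$$\int_{B(y,R)}|u(x,-1)|^2dx\le M_0R\qquad\mbox{for all }R\ge1.$$
Then there is $M=M(M_0)$ such that, for all $R\ge1$,
\begin{equation}\label{a3}
\begin{aligned}
&\mathop{\rm ess\,sup}_{-1<t<0}\int_{B(y,R)}|u|^2+\int_{-1}^0\!\int_{B(y,R)}|\na u|^2\le MR,\\
&\int_{-1}^0\!\int_{B(y,R)}\big(|u|^3+|p-[p]_{y,R}|^{\frac32}\big)\le MR^{\frac32}.
\end{aligned}
\end{equation}
\end{lemma}
\textsc{Proof} Let $y=0$. For $R_0\ge1$ to be chosen later, consider the finite quantities
$$\alpha(t)=\sup_{R\ge R_0}\frac1R\int_{B(R)}|u(x,t)|^2dx,\qquad \beta(t)=\sup_{R\ge R_0}\frac1R\int_{-1}^t\!\int_{B(R)}|\na u|^2.$$
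Let $R\ge R_0$. In $B(2R)$, the part of $p$ generated outside $B(4R)$ has gradient at most
$$c\int_{|x|>4R}|u|^2|x|^{-4}dx\le c\alpha R^{-3}.$$
The remaining part of $p$ is bounded by the Calder\'on-Zygmund inequality. Together with (\ref{a1}), this gives
\begin{equation}\label{a4}
\int_{-1}^t\!\int_{B(2R)}\big(|u|^3+|p-[p]_{0,2R}|^{\frac32}\big)\le cR^{\frac32}\Big(\int_{-1}^t\alpha^3\Big)^{\frac14}\beta^{\frac34}(t)+c\int_{-1}^t\alpha^{\frac32}.
\end{equation}
Write the local energy identity with a standard cut-off function that equals $1$ in $B(R)$ and is supported in $B(2R)$. Divide it by $R$, insert (\ref{a4}), take the supremum over $R\ge R_0$ and apply Young's inequality. The result is
$$\alpha(t)+\beta(t)\le cM_0+cR_0^{-2}\int_{-1}^t(\alpha+\alpha^3).$$
If $R_0$ is a sufficiently large multiple of $M_0$, it follows that $\alpha+\beta\le2cM_0$ on $[-1,0[$. With (\ref{a4}), this proves (\ref{a3}) for $R\ge R_0$. The case $1\le R<R_0$ follows after enlarging $M$. \hfill$\Box$

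\section{Energy bounds from one direction}

For a unit vector $e$, let
$$\varphi(x)=|x|+\frac{(x\cdot e)^2}{|x|},\qquad G(x)=\frac{4\,x\cdot e}{|x|}.$$
Put $\hat x=x/|x|$, and let $P_x=I-\hat x\otimes\hat x$ be the tangential projection. Direct differentiation gives
\begin{equation}\label{e1}
H^e(x;\xi):=\na^2\varphi(x):\xi\otimes\xi=\frac{(1-(\hat x\cdot e)^2)|P_x\xi|^2+2(e\cdot P_x\xi)^2}{|x|}\ge0,
\end{equation}
as well as
\begin{equation}\label{e2}
\Delta\varphi=\pa_eG,\qquad |\xi\cdot\na G(x)|^2=\frac{16(e\cdot P_x\xi)^2}{|x|^2}\le\frac{8H^e(x;\xi)}{|x|}.
\end{equation}
Since $\varphi\in W^2_{1,loc}$ and $G\in W^1_{1,loc}$, the identity $\Delta\varphi=\pa_eG$ holds in the sense of distributions in $\R^3$.

Let $\varphi_\rho$, $G_\rho$ and $H^e_\rho$ be the convolutions in $x$ with a standard nonnegative radial mollifier supported in $B(\rho)$. Then
\begin{equation}\label{e3}
|G_\rho|\le4,\qquad|\Delta G_\rho(x)|\le\frac c{|x|^2},\qquad|\xi\cdot\na G_\rho(x)|^2\le\frac{8H^e_\rho(x;\xi)}{|x|}.
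\end{equation}
The last inequality follows from (\ref{e2}), the Cauchy-Schwarz inequality and the superharmonicity of $1/|x|$.

For $\xi\ne0$, the function $H^e(\cdot;\xi)$ is positive almost everywhere. So $H^e_1(x;\cdot)$ is positive definite for every $x$. By continuity and scaling,
\begin{equation}\label{e4}
H^e_\rho(x;\xi)\ge c\rho^{-1}|\xi|^2\qquad\mbox{for }|x|\le\rho.
\end{equation}

From now on, $x_0=0$.

\begin{pro}\label{ep}
Suppose that $N_i(t,e)\le N$ for some $i\in\{1,2,3\}$, some $t<T$ and some unit vector $e$. Then there is $M_0=M_0(N,\delta,\|a\|_2)\ge1$ such that
\begin{equation}\label{e5}
\int_{B(y,\rho)}|v(x,t)|^2dx\le M_0\rho\qquad\mbox{for all }y\in B(\delta/4),\ \rho>0,
\end{equation}
and
\begin{equation}\label{e6}
\int_{B(\delta/2)}H^e(x;v(x,t))\,dx\le M_0.
\end{equation}
\end{pro}
\textsc{Proof} In this proof, $C$ depends only on $N$, $\delta$ and $\|a\|_2$. Fix $\chi\in C_0^\infty(B(\delta))$ with $0\le\chi\le1$ and $\chi=1$ in $B(\delta/2)$. Let $y\in B(\delta/4)$ and $\rho\le\delta/16$. Put
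$$\psi=\chi\varphi_\rho(\cdot-y),\qquad g=G_\rho(\cdot-y),\qquad I=\int\chi H^e_\rho(x-y;v)\,dx.$$
The pressure equation gives
$$\int\na^2\psi:v\otimes v=-\int q\Delta\psi.$$
On the support of $\na\chi$, every derivative of $\varphi_\rho(\cdot-y)$ and of $g$ is bounded uniformly in $y$, $\rho$ and $e$. So the left-hand side differs from $I$ by at most $C$. By (\ref{e2}), we also have $\Delta\psi=\pa_e(\chi g)+\zeta$, where $\zeta\in C_0^\infty(B(\delta))$ and $\|\zeta\|_{C^1}\le C$. Moreover,
$$\Big|\int q\zeta\Big|\le\|v\|_2^2\,\|\na^2\Delta^{-1}\zeta\|_\infty\le C.$$
Therefore
\begin{equation}\label{e7}
I\le C+\int\chi g\,\pa_eq.
\end{equation}

If $i=1$, this already gives $I\le C$. In the other two cases, we substitute
\begin{equation}\label{e8}
\pa_eq=-\pa_tv_e+\Delta v_e-\dv(v_ev).
\end{equation}
By (\ref{e3}) and H\"older's inequality in Lorentz spaces, the last term in (\ref{e8}) contributes
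$$\int v_ev\cdot\na(\chi g)\le C+\Big(8\int_{B(\delta)}\frac{v_e^2\,dx}{|x-y|}\Big)^{\frac12}I^{\frac12}\le C+c\|v_e\|_{L^{3,2}}I^{\frac12}.$$
Recall that $L^{3,1}\subset L^{3,2}$. If $i=3$, the first two terms in (\ref{e8}) contribute at most $4N$. If $i=2$, the first contributes at most $4N$, and the second contributes
$$\int v_e\Delta(\chi g)\le C+c\int_{B(\delta)}\frac{|v_e|\,dx}{|x-y|^2}\le C+c\|v_e\|_{L^{3,1}}.$$
In both cases $I\le C+CI^{1/2}$, and so again $I\le C$.

Now (\ref{e5}) follows from (\ref{e4}) if $\rho\le\delta/16$, and from the energy bound otherwise. To obtain (\ref{e6}), take $y=0$, let $\rho\to0$ and use Fatou's lemma. \hfill$\Box$

\section{Limit solution}

Our limits are described by the following class. The measure $\sigma$ records the weak limit of $u\otimes u$ at time $-1$, including any loss of compactness.

\begin{definition}\label{sd}
A triple $(u,p,\sigma)$ belongs to $\mathcal S(M)$ if the following conditions hold.

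{\rm(i)} The pair $(u,p)$ is a suitable weak solution in $\R^3\times]-1,0[$. It satisfies (\ref{a3}) for all $y\in\R^3$ and $R\ge1$, and $u$ is weakly continuous in $L_{2,loc}$ on $[-1,0]$.

{\rm(ii)} $\sigma$ is a Radon measure on $\R^3$ with values in the nonnegative symmetric matrices, and $\tr\sigma(B(y,R))\le MR$ for all $y$ and all $R>0$.

{\rm(iii)} For every $0\le\phi\in C_0^\infty(\R^3)$ and almost every $t$,
\begin{equation}\label{s1}
\begin{aligned}
\int\phi|u(\cdot,t)|^2+2\int_{-1}^t\!\int\phi|\na u|^2\le{}&\int\phi\,d\tr\sigma\\
&+\int_{-1}^t\!\int\big(|u|^2\Delta\phi+(|u|^2+2p)u\cdot\na\phi\big).
\end{aligned}
\end{equation}

{\rm(iv)} $u(\cdot,0)=0$.
\end{definition}

We use the standard compactness of suitable weak solutions, see \cite{Li,ESS}. Let a sequence of triples satisfy (i)--(iii), and normalize each pressure to have zero mean over $B(1)$. Then $\pa_tu^k$ is bounded in $L_{3/2}(-1,0;W^{-1}_{3/2}(B(R)))$ and $u^k$ is bounded in $L_{10/3}(B(R)\times]-1,0[)$, for every $R$. Hence, along a subsequence and for every $R$,
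\begin{equation}\label{s2}
\begin{aligned}
&u^k\to u\ \mbox{ in }L_3(B(R)\times]-1,0[),\\
&p^k\rightharpoonup p\ \mbox{ in }L_{3/2}(B(R)\times]-1,0[),\\
&u^k(\cdot,t)\rightharpoonup u(\cdot,t)\ \mbox{ in }L_2(B(R))\mbox{ for all }t\in[-1,0],\\
&\sigma^k\rightharpoonup\sigma\ \mbox{ against compactly supported continuous functions}.
\end{aligned}
\end{equation}
The limit satisfies (i)--(iii), by lower semicontinuity. The same is true if, for the $k$-th triple, the bounds are known only for centers $|y|\le L_k$, where $L_k\to\infty$. In particular, $\mathcal S(M)$ is invariant under spatial translations and compact for the convergence (\ref{s2}).

We say that a distribution $D$ \emph{vanishes at infinity} if $\langle D,\psi(\cdot-y)\rangle\to0$ as $|y|\to\infty$, for every $\psi\in C_0^\infty(\R^3)$.

\begin{pro}\label{sp}
If (\ref{m3}) fails, there are a number $M$, a unit vector $e$ and a triple $(u,p,\sigma)\in\mathcal S(M)$ such that $u\not\equiv0$ and $\pa_e\dv\dv\sigma$ vanishes at infinity.
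\end{pro}
\textsc{Proof} There are $i$, $N$, times $t_k\to T$ and unit vectors $e_k\to e$ such that $N_i(t_k,e_k)\le N$. Let $r_k=\sqrt{T-t_k}$ and
$$u^k(y,s)=r_kv(r_ky,T+r_k^2s),\qquad p^k(y,s)=r_k^2q(r_ky,T+r_k^2s),$$
and let $\sigma^k=(u^k\otimes u^k)(y,-1)\,dy$. By (\ref{e5}), we have $\tr\sigma^k(B(y,R))\le M_0R$ for all $R>0$ and $|y|<\delta/(4r_k)$. Lemma \ref{al2} gives (\ref{a3}) for the same centers, and (\ref{s1}) holds with equality. So a subsequence converges, in the sense of (\ref{s2}), to a triple $(u,p,\sigma)$ that satisfies (i)--(iii) for some $M$.

Every $u^k$ is singular at $(0,0)$. By Lemma \ref{al1}, the integral of $|u^k|^3$ over $B(1)\times]-1,0[$ is therefore bounded below by a positive number independent of $k$. Hence $u\not\equiv0$.

We next verify (iv). We have $v(\cdot,t_k)\rightharpoonup v(\cdot,T)$ in $L_2$. The quadratic forms $H^{e_k}$ are nonnegative and converge to $H^e$ uniformly away from the origin. So (\ref{e6}) implies that $H^e(x;v(x,T))$ is integrable over $B(\delta/2)$. Consequently, for every $R$,
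$$\int_{B(R)}H^e(y;u^k(y,0))\,dy=\int_{B(r_kR)}H^e(x;v(x,T))\,dx\to0.$$
By lower semicontinuity and (\ref{e1}), we get $P_yu(y,0)=0$ almost everywhere. Thus $u(y,0)=f(y)\hat y$ for some $f\in L_{2,loc}$.

Test the equation $\dv u(\cdot,0)=0$ with $\zeta(|y|)Y(\hat y)$, where $\zeta\in C_0^\infty(]0,\infty[)$ and $Y$ is smooth on the unit sphere. This shows that
$$r^2\int_{S^2}f(r\theta)Y(\theta)\,d\theta$$
is constant for almost all $r>0$. The constant must be zero, since otherwise $f$ would not be square integrable near the origin. Hence $f=0$.

It remains to study $\sigma$ at infinity. By (\ref{e8}), at time $s=-1$ and in the ball $B(\delta/r_k)$,
$$\pa_{e_k}p^k=f_k+\kappa\Delta g_k-\dv(g_ku^k).$$
Here $g_k=0$ if $i=1$, and $g_k=u^k\cdot e_k$ otherwise. The number $\kappa$ is $1$ if $i=2$, and $0$ otherwise. By scale invariance, $f_k$ is bounded in $L_1$ and $g_k$ is bounded in $L_3$ on this ball. Along a subsequence, the measures $(|f_k|+|g_k|^3)\,dy$, restricted to the ball, converge weakly to a finite measure $\lambda$ on $\R^3$.

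Let $\psi\in C_0^\infty(B(L))$. Since $\dv\dv\sigma^k=-\Delta p^k(\cdot,-1)$, we obtain
\begin{align*}
|\langle\pa_e\dv\dv\sigma,\psi(\cdot-y)\rangle|&=\lim_{k\to\infty}\Big|\int\pa_{e_k}p^k(x,-1)\,\Delta\psi(x-y)\,dx\Big|\\
&\le C(\psi,M)\Big(\lambda\big(\overline{B(y,L)}\big)+\lambda\big(\overline{B(y,L)}\big)^{\frac13}\Big).
\end{align*}
The right-hand side tends to zero as $|y|\to\infty$. \hfill$\Box$

\section{Behavior of limit solutions at spatial infinity}

Theorem \ref{mt} follows from Proposition \ref{sp} and the following Liouville theorem.

\begin{theorem}\label{dt}
Let $(u,p,\sigma)\in\mathcal S(M)$. Suppose that $\pa_e\dv\dv\sigma$ vanishes at infinity for some unit vector $e$. Then $u\equiv0$.
\end{theorem}

Let $n$ be a unit vector. By an \emph{$n$-limit} of a triple in $\mathcal S(M)$, we mean a limit, in the sense of (\ref{s2}), of its translates by vectors $y_j$ with $y_j\cdot n\to+\infty$. Every $n$-limit belongs to $\mathcal S(M)$. We call a triple \emph{trivial} if $u\equiv0$.

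\begin{lemma}\label{dl1}
Let $n$ be a unit vector. If all $n$-limits of $(u,p,\sigma)\in\mathcal S(M)$ are trivial, then $(u,p,\sigma)$ is trivial.
\end{lemma}
\textsc{Proof} By compactness, the integral of $|u|^3$ over $B(y,1)\times]-1,0[$ tends to zero as $y\cdot n\to+\infty$. Fix $0<\tau<1$. By Lemma \ref{al1}, there is $L$ such that $\na^ju$, $j\le3$, are continuous and bounded in
$$U=\{x\cdot n>L\}\times]-1+\tau,0].$$
There the vorticity $\omega=\na\wedge u$ satisfies $|\pa_t\omega-\Delta\omega|\le C(|\omega|+|\na\omega|)$, and $\omega(\cdot,0)=0$. After reversing time, the first part of (F3) gives $\omega=0$ in $U$.

By (F2), for almost every $t_0\in]-1+\tau,0[$ there are no singular points at time $t_0$. Fix such a $t_0$, a point $x_1$ with $x_1\cdot n>L$, and a radius $R$. For some $\tau'>0$, the functions $\na^ju$, $j\le3$, are bounded in $B(x_1,R)\times]t_0-\tau',t_0]$. Also, $\omega$ vanishes in a neighborhood of $(x_1,t_0)$. The second part of (F3) gives $\omega(\cdot,t_0)=0$ in $B(x_1,R)$.

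Since $R$ is arbitrary, $u(\cdot,t_0)$ is harmonic in $\R^3$. By (\ref{a3}) and the mean value property, it is zero. Finally, let $\tau\to0$. \hfill$\Box$

\begin{lemma}\label{dl2}
A triple in $\mathcal S(M)$ with $\sigma=0$ is trivial.
\end{lemma}
\textsc{Proof} Let $E(R)$ be the left-hand side of the first inequality in (\ref{a3}), with $y=0$. Put
$$C_3(R)=\int_{-1}^0\!\int_{B(R)}|u|^3,\qquad P(R)=\int_{-1}^0\!\int_{B(R)}|p-[p]_{0,R}|^{\frac32}.$$
Suppose that $E(R)\le CR^\gamma$ for all $R\ge1$ and some $0<\gamma\le1$. By (\ref{a1}), $C_3(R)\le CR^{3\gamma/2}$. For a sufficiently large absolute constant $K$, inequality (\ref{a2}) gives
$$P(R)\le cC_3(KR)+K^{-2}P(KR).$$
We iterate this, using that $K^{-2j}P(K^jR)\to0$ by (\ref{a3}). The result is $P(R)\le CR^{3\gamma/2}$. Then (\ref{s1}), with a standard cut-off function at scale $R$, yields
$$E(R)\le CR^{\gamma-2}+CR^{\frac{3\gamma}2-1}\le CR^{\frac{3\gamma}2-1}.$$
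Starting from $\gamma=1$, we obtain the exponent $1/2$ and then the exponent $-1/4$. Since $E$ is nondecreasing, $E\equiv0$. \hfill$\Box$

\medskip
The next lemma says that, far from the origin, a stress which creates no pressure consists of parallel jets.

\begin{lemma}\label{dl3}
Let $\sigma$ satisfy condition {\rm(ii)} of Definition \ref{sd}, and let $\dv\dv\sigma=0$. Suppose that $|y_j|\to\infty$, $y_j/|y_j|\to b$ and $\sigma(\cdot+y_j)\rightharpoonup\sigma'$. Then
$$\sigma'=(b\otimes b)\,m'\otimes ds,$$
where $s=x\cdot b$ and $m'$ is a finite nonnegative measure on the plane $b^\perp$.
\end{lemma}
\textsc{Proof} We begin with a monotonicity formula. It holds for every nonnegative matrix-valued Radon measure $\sigma$ with $\dv\dv\sigma=0$. Let $0<\rho<R$ be radii of spheres that carry no mass. Let $\psi$ be the radial, compactly supported $C^{1,1}$ function with
$$\psi'(r)=\min\{r/\rho,1\}-\min\{r/R,1\}.$$
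Its Hessian equals $(1/\rho-1/R)I$ in $B(\rho)$, equals $P_x/|x|-I/R$ in $B(R)\setminus\overline{B(\rho)}$, and is zero outside $\overline{B(R)}$. Testing with mollifications of $\psi$, we find
\begin{equation}\label{d1}
\frac{\tr\sigma(B(R))}R-\frac{\tr\sigma(B(\rho))}\rho=\int_{B(R)\setminus B(\rho)}\frac{P_x:d\sigma}{|x|}\ge0.
\end{equation}
By left continuity, $R^{-1}\tr\sigma(B(R))$ is nondecreasing for all $R>0$. The same holds for any other center. Under condition (ii), formula (\ref{d1}) also gives
\begin{equation}\label{d2}
\eta_j:=\int_{|x|>|y_j|/2}\frac{P_x:d\sigma}{|x|}\to0.
\end{equation}

Now we use the affine invariance of the equation $\dv\dv\sigma=0$. Fix $K\ge2$ and $L>0$. Let $\Pi=I-b\otimes b$ and $A=b\otimes b+K\Pi$. Let $\sigma_A$ be the image of the measure $A\sigma A$ under the map $x\mapsto Ax$. It is nonnegative, and for every test function $\psi$,
$$\int\na^2\psi:d\sigma_A=\int\na^2(\psi\circ A):d\sigma=0.$$
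So the monotonicity applies to $\sigma_A$. We use it with the center $Ay_j$ and the radii $KL$ and $R_j=|y_j|/K$, for large $j$. Observe that
$$|x|\le|Ax|\le K|x|,\qquad K^2\Pi\le A^2\le I+K^2\Pi.$$
It follows that
\begin{equation}\label{d3}
\frac KL\int_{B(y_j,L)}\Pi:d\sigma\le\frac1{R_j}\int_{B(y_j,R_j)}(I+K^2\Pi):d\sigma.
\end{equation}
For large $j$ and $x\in B(y_j,R_j)$, we have $|\hat x-b|\le c/K$. Hence $\Pi\le2P_x+cK^{-2}I$ as quadratic forms. On the same ball, $|y_j|/2<|x|<2KR_j$. So the right-hand side of (\ref{d3}) is at most $cM+4K^3\eta_j$. Letting $j\to\infty$ and using (\ref{d2}), we obtain
$$\int_{B(L)}\Pi:d\sigma'\le cML/K.$$
Since $K$ and $L$ are arbitrary, $\Pi:\sigma'=0$. As $\sigma'$ is nonnegative, this means that $\sigma'=(b\otimes b)m$ for a nonnegative measure $m$.

The equation $\dv\dv\sigma'=0$ now reads $\pa_b^2m=0$. Any mollification of $m$ with a nonnegative kernel is nonnegative and affine on each line parallel to $b$, and is therefore constant on each such line. Hence $m=m'\otimes ds$. Finally,
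$$R\,m'\big(b^\perp\cap B(R/2)\big)\le m(B(R))\le MR$$
for all $R$, so $m'$ is finite. \hfill$\Box$

\begin{lemma}\label{dl4}
Let $\sigma$ satisfy condition {\rm(ii)} of Definition \ref{sd}, and let $\pa_e\dv\dv\sigma=0$. Let $n$ be a unit vector orthogonal to $e$. If $y_j\cdot n\to+\infty$ and $\sigma(\cdot+y_j)\rightharpoonup\sigma'$, then $\dv\dv\sigma'=0$.
\end{lemma}
\textsc{Proof} Let $\Pi$ now be the projection onto $e^\perp$. For $h>0$, let $\mu_h$ be the image under $\Pi$ of the measure $h^{-1}\tr\sigma$ restricted to the slab $\{|x\cdot e|<2h\}$. By (ii), $\mu_h(e^\perp\cap B(h))\le3M$. So, along some sequence $h\to\infty$, the measures $\mu_h$ converge weakly to a measure $\mu$ on $e^\perp$ of total mass at most $3M$.

Let $\psi\in C_0^\infty(B(L))$ and $y\in\R^3$. The distribution $D=\dv\dv\sigma$ is invariant under translations along $e$. Hence, for $h>|y|+L$,
\begin{align*}
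|\langle D,\psi(\cdot-y)\rangle|&=\Big|\int\Big(\frac1h\int_0^h\na^2\psi(x-y-se)\,ds\Big):d\sigma(x)\Big|\\
&\le C(\psi)\,\mu_h\big(e^\perp\cap\overline{B(\Pi y,L)}\big).
\end{align*}
Letting $h\to\infty$, we get the same bound with $\mu$ in place of $\mu_h$. Since $\mu$ is finite and $|\Pi y_j|\to\infty$, it follows that $\langle D,\psi(\cdot-y_j)\rangle\to0$. \hfill$\Box$

\medskip
\noindent\textsc{Proof of Theorem \ref{dt}} We show that a triple in $\mathcal S(M)$ is trivial in each of the following four cases.

\smallskip
\emph{Case 1: $\sigma=(b\otimes b)\,m'\otimes ds$, as in Lemma \ref{dl3}.} Choose $n\perp b$. Since $m'$ is finite, every $n$-limit has zero measure, and so it is trivial by Lemma \ref{dl2}. Lemma \ref{dl1} applies.

\smallskip
\emph{Case 2: $\dv\dv\sigma=0$.} Choose any $n$ and consider an $n$-limit. After passing to a subsequence, the directions $y_j/|y_j|$ converge. By Lemma \ref{dl3}, the limit falls under Case 1. Lemma \ref{dl1} applies.

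\smallskip
\emph{Case 3: $\pa_e\dv\dv\sigma=0$.} Choose $n\perp e$. By Lemma \ref{dl4}, every $n$-limit falls under Case 2. Lemma \ref{dl1} applies.

\smallskip
\emph{Case 4: $\pa_e\dv\dv\sigma$ vanishes at infinity.} For any $n$, every $n$-limit falls under Case 3. Lemma \ref{dl1} applies once more.

\smallskip
This proves Theorem \ref{dt}, and with it Theorem \ref{mt}. \hfill$\Box$

\end{document}
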